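\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newtheorem{defi}[theo]{Definition}

\begin{document}
\title{A short proof of the Hefetz--Keevash conjecture on intersecting hypergraphs and Tur\'an numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_2^r$ consist of two disjoint $r$-sets, and let $H_{2r}^{M_2^r}$ be its extension. Hefetz and Keevash conjectured that, for $r\ge4$ and large $n$, a largest $H_{2r}^{M_2^r}$-free $r$-graph on $n$ vertices consists of all $r$-sets that meet some fixed set exactly once. Wu, Peng and Chen proved this for $r=4$, and Bene Watts, Norin and Yepremyan proved it for all $r\ge 4$. We give a short proof of the theorem of Wu, Peng and Chen. The Lagrangian bound reduces to one estimate, for intersecting $4$-graphs with covering number two. Stability and the exact result both follow from one local lemma. A closing remark extends the proof to every $r\ge4$.
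\end{abstract}

\section{Introduction}

Write $V^{(r)}$ for the collection of $r$-element subsets of $V$. An {\em $r$-graph} on $V$ is a family $G\subseteq V^{(r)}$, whose members are its {\em edges}. We abbreviate $\{1,2,7,8\}$ to $1278$, and put $[m,n]=\{m,\dots,n\}$ and $[n]=[1,n]$. A pair of vertices is {\em covered} if it lies in an edge. We call $G$ {\em intersecting} if no two edges are disjoint, and a {\em star} if some vertex lies in all edges. The {\em Tur\'an number} $ex(n,F)$ is the largest size of an $r$-graph on $n$ vertices that is {\em $F$-free}, that is, contains no copy of $F$.

\begin{defi}
Let $G$ be an $r$-graph on $[n]$ and let $\vec x=(x_1,\dots,x_n)$ be nonnegative. The {\em mass} of a set $T\subseteq[n]$ is $\sum_{i\in T}x_i$, and the {\em weight} of $G$ is
$$\lambda(G,\vec x)=\sum_{e\in G}\prod_{i\in e}x_i .$$
The {\em Lagrangian} $\lambda(G)$ is the maximum of this weight subject to $\sum_i x_i=1$. A vector attaining it is an {\em optimum weighting}.
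\end{defi}

Let $M_2^r$ consist of two disjoint edges $e$ and $f$. Its {\em extension} $H_{2r}^{M_2^r}$ has one further edge for each $u\in e$ and $v\in f$, formed by $u$, $v$ and $r-2$ new vertices that belong to no other edge. Hefetz and Keevash \cite{HK} found the Tur\'an number of this extension for $r=3$ and large $n$, by maximizing the Lagrangian over intersecting $3$-graphs.

For larger $r$ they proposed the following construction. Split $n$ vertices into parts $A$ and $B$, and take all $r$-sets with exactly one vertex in $A$. Let $s^r(n)$ be the largest size of such an $r$-graph, and let $S^r(n)$ denote any one of that size. Comparing consecutive values of $a\binom{n-a}{3}$ shows that for $r=4$ the best choice is $|A|=\lfloor n/4\rfloor$, tied with $|A|=\lceil n/4\rceil$ when $n\equiv3\pmod 4$.

\begin{con}[Hefetz and Keevash \cite{HK}]\label{conj}
For $r\ge4$ and $n$ large enough, $ex(n,H_{2r}^{M_2^r})=s^r(n)$, and only $S^r(n)$ attains this number.
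\end{con}

Wu, Peng and Chen \cite{WPC} settled the case $r=4$. They bound the Lagrangian in fifteen cases, prove stability by retracing a process of cleaning and merging, and use a further argument for the exact result. Independently, Bene Watts, Norin and Yepremyan \cite{BNY} settled all $r\ge4$, using Ahlswede--Khachatrian generating sets and the stability theory of \cite{NY,NY2}. Liu, Mubayi and Reiher \cite{LMR} later gave a shorter treatment of stability, which takes the Lagrangian theorem of \cite{BNY} as an input.

Our purpose is to give short proofs of the following two theorems of \cite{WPC}. The second appears there with $0.0169$ in place of $0.0168$.

\begin{theo}\label{main}
For all large $n$ we have $ex(n,H_8^{M_2^4})=\lfloor n/4\rfloor\binom{\lceil 3n/4\rceil}{3}$, and every $H_8^{M_2^4}$-free $4$-graph with $n$ vertices and this many edges is isomorphic to $S^4(n)$.
\end{theo}

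\begin{theo}\label{lagr}
Let $F$ be an intersecting $4$-graph on $n\ge4$ vertices. If $F$ is a star, then $\lambda(F)\le\frac{9(n-2)(n-3)}{512(n-1)^2}$. If it is not, then $\lambda(F)<0.0168<\frac9{512}$.
\end{theo}

There are two simplifications. First, intersecting $4$-graphs with covering number two admit a direct estimate (Lemma \ref{two}), which replaces the whole case analysis. Second, near the extremal construction a few random vertices suffice to assign every vertex of large degree to a part (Lemma \ref{local}). This gives both stability and the exact result, without a removal lemma or a general stability theorem.

Several ideas are borrowed. The clash between the edges $1278$ and $3456$ is from \cite{WPC}. Compressing until a cover of size two appears is familiar from the proof of the Hilton--Milner theorem by Frankl and F\"uredi \cite{FF}. Discarding pairs that lie in few edges is standard; see \cite{BIJ}. The passage from local to global stability by symmetrization is due to Norin and Yepremyan \cite{NY}, and we carry it out one vertex at a time, in the spirit of \cite{LPSS,LMR}.

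\section{Preliminaries}

Let $G$ be an $r$-graph on $[n]$. The {\em link} of a vertex $v$ is $L(v)=\{e\setminus\{v\}:v\in e\in G\}$, and $\deg(v)=|L(v)|$. A {\em cover} is a set of vertices meeting every edge, and the {\em covering number} $\tau(G)$ is the least size of a cover. Thus $G$ is a star exactly when $\tau(G)\le1$.

For $i<j$, the {\em compression} $\pi_{ij}(G)$ replaces each edge $e$ with $j\in e$ and $i\notin e$ by $(e\setminus\{j\})\cup\{i\}$, unless that set is already an edge. We call $G$ {\em left-compressed} if no compression changes it. A compression that changes $G$ lowers $\sum_{e\in G}\sum_{i\in e}i$, so finitely many compressions make $G$ left-compressed. We need three standard facts.

\begin{fact}[see \cite{Frankl}]\label{shift}
If $G$ is intersecting, so is $\pi_{ij}(G)$. If $x_i\ge x_j$, then $\lambda(\pi_{ij}(G),\vec x)\ge\lambda(G,\vec x)$.
\end{fact}

\begin{fact}[\cite{FR}]\label{pairs}
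If the pair $ij$ is not covered, then deleting a suitable one of $i$ and $j$ leaves the Lagrangian unchanged.
\end{fact}

Indeed, the weight is then an affine function of the mass moved from $i$ to $j$.

\begin{fact}[Maclaurin's inequality]\label{mac}
If $T$ has $m$ elements and mass $t$, then $T^{(k)}$ has weight at most $\binom mk(t/m)^k\le t^k/k!$.
\end{fact}

\section{Lagrangians of intersecting 4-graphs}

\begin{lemma}\label{two}
If $F$ is an intersecting $4$-graph with $\tau(F)=2$, then $\lambda(F)<0.0168$.
\end{lemma}

\begin{proof}
Let $[n]$ be the vertex set, $\{1,2\}$ a cover and $\vec x$ an optimum weighting. For $i=1,2$, let $L_i$ consist of the triples in $[3,n]$ that form an edge with $i$. Both families are nonempty, as $\tau(F)=2$. By symmetry assume that $\lambda(L_1,\vec x)\ge\lambda(L_2,\vec x)$, and fix $T\in L_2$. Put $y=x_1+x_2$, and write the mass of $T$ as $u(1-y)$ with $0\le u\le1$.

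Every member of $L_1$ has one, two or three vertices in $T$. By Fact \ref{mac}, the weight of $L_1$, and hence that of $L_2$, is at most $(1-y)^3g(u)/6$, where
$$g(u)=3u(1-u)^2+2u^2(1-u)+\tfrac29u^3 .$$
In the same way, $[3,n]^{(2)}$ has weight at most $(1-y)^2(3-u^2)/6$. Since $x_1x_2\le y^2/4$, we obtain
$$24\lambda(F)\le y(1-y)^2\,\ell(y),\qquad\text{where } \ell(y)=y(3-u^2)+4(1-y)g(u).$$
Now $36g(u)\le36g(u)+11(1-u)(2u-1)^2=11+53u-56u^2$. Maximizing two quadratics gives
$$\ell(0)\le\frac{11+53u-56u^2}{9}<2.72,\qquad \ell(\tfrac12)\le\frac{38+53u-65u^2}{18}<2.72 .$$
The function $\ell$ is affine and $\ell(1)\le3$. Hence $24\lambda(F)\le\frac4{27}\cdot2.72$ if $y\le\frac12$, and $24\lambda(F)\le\frac18\cdot3$ if $y\ge\frac12$. Both bounds are less than $24\cdot0.0168$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lagr}]
For a star with centre $1$, Fact \ref{mac} bounds the weight by $x_1(1-x_1)^3\binom{n-1}3/(n-1)^3$. As $x_1(1-x_1)^3\le27/256$, the first assertion follows.

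Call an intersecting $4$-graph a {\em counterexample} if $\tau\ge2$ and $\lambda\ge0.0168$. By Lemma \ref{two}, every counterexample has $\tau\ge3$. Deleting a vertex $j$, or applying $\pi_{ij}$, retains all edges that avoid $j$, and so lowers $\tau$ by at most one. Therefore either operation turns a counterexample into another one, provided that the Lagrangian stays at least $0.0168$.

Suppose that $F$ is a counterexample on $[n]$ with $n$ least, labelled so that some optimum weighting is nonincreasing. By Fact \ref{shift} we may compress repeatedly, and so assume that $F$ is left-compressed. By Fact \ref{pairs} and minimality, all pairs are covered. Also $n\ge8$, since otherwise $\lambda(F)\le\binom74/7^4<0.0168$.

Some edge contains $7$ and $8$, so $1278\in F$. As $\tau(F)\ge3$, some edge avoids $1$ and $2$, so $3456\in F$. These two edges are disjoint, a contradiction.
\end{proof}

\section{The hypergraph Tur\'an problem}\label{turan}

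This section is no harder for general $r$, so we fix $r\ge4$ and put
$$K=H_{2r}^{M_2^r},\qquad h=|V(K)|,\qquad s(n)=s^r(n),\qquad \lambda_r=\frac{(1-1/r)^{r-1}}{r!},\qquad \varepsilon=\frac1{4r^2}.$$
Then $s(n)=(\lambda_r+o(1))n^r$. All that we assume about Lagrangians is
\begin{equation}\label{gap}
\sup\{\lambda(F): F\text{ is an intersecting $r$-graph and not a star}\}<\lambda_r .
\end{equation}
For $r=4$ this holds by Theorem \ref{lagr}, since $\lambda_4=9/512$.

Below, $G$ stands for a sequence of $r$-graphs whose number $n$ of vertices tends to infinity. Error terms are uniform over the vertices and edges under discussion. Let
$$b(G)=\min_{A\subseteq V(G)}|\{e\in G:|e\cap A|\ne1\}| .$$

\subsection{Stability}

\begin{theo}\label{stab}
If $G$ is $K$-free and $|G|\ge s(n)-o(n^r)$, then $b(G)=o(n^r)$.
\end{theo}

We prove two lemmas first. Call a pair {\em heavy} if it lies in more than $hn^{r-3}$ edges of $G$, and {\em light} otherwise. Let $N(v)$ be the set of vertices that form a heavy pair with $v$.

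\begin{lemma}\label{embed}
Let $e,f\in G$ be disjoint. Suppose that all pairs $uv$ with $u\in e$ and $v\in f$ are heavy, except possibly one pair, which equals $g\cap(e\cup f)$ for some $g\in G$. Then $G$ contains $K$.
\end{lemma}

\begin{proof}
Start with $e$, $f$ and, if it is needed, $g$. Treat the remaining pairs in turn. At most $hn^{r-3}$ edges through the current pair contain a third vertex that is already in use, so we can choose one that does not.
\end{proof}

\begin{lemma}\label{local}
Suppose that $G$ is $K$-free, $|G|\ge s(n)-o(n^r)$ and $b(G)=o(n^r)$. Then $|G|\le s(n)-\frac{\varepsilon}{2}b(G)$ for large $n$.
\end{lemma}

\begin{proof}
Let $A$ attain $b(G)$, let $B$ be its complement, and let $S$ consist of all $r$-sets with exactly one vertex in $A$. Since $s(n)-o(n^r)\le|G\cap S|\le|S|\le s(n)$, we have $|S\setminus G|=o(n^r)$ and $|A|=(1/r+o(1))n$. Thus the two degrees occurring in $S$, namely $\binom{|B|}{r-1}$ and $|A|\binom{|B|-1}{r-2}$, are both $(1+o(1))d$, where $d=r\lambda_rn^{r-1}$.

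A light pair with at most one vertex in $A$ lies in $\Omega(n^{r-2})$ members of $S\setminus G$, so there are $o(n^2)$ such pairs. Choose $a\in A$ and $X,Y\in B^{(r-1)}$ uniformly and independently. With probability $1-o(1)$ the choice is {\em typical}, meaning that
\begin{quote}
$X$ and $Y$ are disjoint, $X\cup\{a\}$ and $Y\cup\{a\}$ are edges, and all pairs in $X\cup Y\cup\{a\}$ are heavy.
\end{quote}
Let $W\in B^{(r-2)}$ be a further uniform and independent choice. For any vertex $v$ put
\begin{align*}
p(v)&=\Pr\bigl(X\in L(v)\text{ and }X\subseteq N(v)\bigr),\\
q(v)&=\Pr\bigl(W\cup\{a\}\in L(v)\text{ and }W\cup\{a\}\subseteq N(v)\bigr).
\end{align*}
Say that $v$ has {\em type A} if $p(v)\ge1-2\varepsilon$, and {\em type B} if $q(v)\ge1-2\varepsilon$.

\medskip\noindent
{\em Claim 1. No edge contains two vertices of type A.}

Suppose that $u,v\in g\in G$ are two such vertices. With probability at least $1-8\varepsilon-o(1)>0$, the choice is typical and both $X$ and $Y$ avoid $g$, belong to $L(u)\cap L(v)$ and lie inside $N(u)\cap N(v)$. Lemma \ref{embed}, applied to $X\cup\{u\}$, $Y\cup\{v\}$ and $g$, then gives a copy of $K$.

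\medskip\noindent
{\em Claim 2. No edge consists of vertices of type B.}

Suppose that $e$ does. For each $v\in e$, the set $N(v)$ misses at most a $2\varepsilon$ fraction of $A$ and at most a $2\varepsilon$ fraction of $B$. So with probability at least $1-2r^2\varepsilon-o(1)>0$, the set $Y\cup\{a\}$ is an edge inside $\bigcap_{v\in e}N(v)$. Again Lemma \ref{embed} gives a copy of $K$.

\medskip\noindent
{\em Claim 3. Every vertex $v$ with $\deg(v)\ge(1-\varepsilon)d$ has type A or type B.}

Since the choice is typical with probability $1-o(1)$, the average of $p$ over $A$ is $1-o(1)$. Hence all but $o(n)$ vertices of $A$ have type A. By Claim 1, only $o(n^{r-1})$ members of $L(v)$ have two or more vertices in $A$. At most $hn^{r-2}$ members of $L(v)$ are not contained in $N(v)$. Therefore $\deg(v)=(p(v)+q(v)+o(1))d$, and
$$p(v)+q(v)\ge1-\varepsilon-o(1).$$
The events $X\in L(v)$, $Y\subseteq N(v)$ and $a\in N(v)$ are independent, with probabilities at least $p(v)$, $p(v)$ and $q(v)$. They cannot all hold for a typical choice, by Lemma \ref{embed} applied to $X\cup\{v\}$ and $Y\cup\{a\}$. Thus $p(v)^2q(v)=o(1)$. So the smaller of $p(v)$ and $q(v)$ is $o(1)$, and the larger is at least $1-2\varepsilon$. This proves the claim.

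\medskip
Let $Z$ be the set of vertices of degree less than $(1-\varepsilon)d$. Each of them lies in at least $(\varepsilon-o(1))d$ members of $S\setminus G$, so $|Z|=o(n)$. By the three claims, every edge that avoids $Z$ has exactly one vertex of type A. Hence
$$b(G)\le d|Z|\qquad\text{and}\qquad |G|\le s(n-|Z|)+(1-\varepsilon)d|Z| .$$
Adding $|Z|$ vertices to the smaller part of $S^r(n-|Z|)$ shows that $s(n)\ge s(n-|Z|)+(1-o(1))d|Z|$. Thus $|G|\le s(n)-(\varepsilon-o(1))d|Z|$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
We move from $G_0=G$ in small steps to an $r$-graph with $b=0$. Obtain $G_1$ by deleting all edges that contain a light pair; there are at most $hn^{r-1}$ of them. By Lemma \ref{embed}, $G_1$ has the following property, which implies that it is $K$-free:
\begin{equation}\label{free}
\text{the union of any two disjoint edges contains an uncovered pair.}
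\end{equation}

Call two vertices {\em twins} if their links are equal. Suppose that $G_i$, where $i\ge1$, has an uncovered pair $uv$ of vertices that are not twins. Name them so that $\deg(u)\ge\deg(v)$ and, in case of equality, $u$ has at least as many twins as $v$. Form $G_{i+1}$ by replacing the link of $v$ with $L(u)$. This preserves (\ref{free}): a violating union contains at most one of $u$ and $v$, so sending $v$ to $u$ would give a violation in $G_i$.

Each such step either adds edges, or keeps their number and increases the number of twin pairs. Indeed, twin pairs that avoid $v$ survive, and if the degrees are equal then $v$ ends with more twins than before. So the process stops at some $G_t$, in which every uncovered pair is a twin pair. With $m=\max\{s(n)-|G|,0\}+hn^{r-1}=o(n^r)$, we have at every step
$$|G_i|\ge s(n)-m\qquad\text{and}\qquad b(G_i)\le b(G_{i+1})+m .$$

Let $F$ be the subgraph of $G_t$ induced by one vertex from each twin class. The edges of $G_t$ arise from those of $F$ by replacing vertices with twins. Weighting the vertices of $F$ in proportion to the class sizes therefore gives $\lambda(F)\ge|G_t|/n^r\ge\lambda_r-o(1)$. Now $F$ is intersecting by (\ref{free}), so for large $n$ it is a star by (\ref{gap}). The class of its centre meets every edge of $G_t$ exactly once, whence $b(G_t)=0$.

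Suppose that $b(G)>2m/\varepsilon$ for infinitely many $n$. For each of them take the last $i$ with $b(G_i)>2m/\varepsilon$. Then $b(G_i)\le2m/\varepsilon+m=o(n^r)$, and Lemma \ref{local} gives $|G_i|<s(n)-m$, a contradiction. So $b(G)\le2m/\varepsilon$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Two disjoint edges of $S^r(n)$ contain two vertices of $A$, and this pair is not covered. So $S^r(n)$ is $K$-free, and a largest $K$-free $r$-graph $G$ on $n$ vertices has $|G|\ge s(n)$. By Theorem \ref{stab} we may apply Lemma \ref{local}, and for large $n$ we get
$$s(n)\le|G|\le s(n)-\tfrac\varepsilon2\,b(G).$$
Thus $|G|=s(n)$ and $b(G)=0$, which means that $G\cong S^r(n)$. For $r=4$ this is Theorem \ref{main}. \qed

\bigskip
\noindent{\bf Remarks.} The proof of Theorem \ref{main} is now complete. To obtain Conjecture \ref{conj} for every $r\ge4$, only (\ref{gap}) is missing. It was first proved in \cite{BNY}. We show that it also follows from a weighted form of the original induction of Erd\H{o}s, Ko and Rado \cite{EKR}. The family singled out in Case 3 below is also treated separately in \cite{BNY}.

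\begin{prop}\label{ekr}
Let $r\ge4$ and $n\ge2r-1$, and let $F$ be an intersecting $r$-graph on $[n]$. Let $x_1\ge\dots\ge x_n\ge0$, and put $y=x_2+\dots+x_n$ and $c=(2r-2)^{-2}$. Then
$$(r-1)!\,\lambda(F,\vec x)\le x_1\bigl(y^{r-1}-c\,x_2^{r-1}\bigr).$$
\end{prop}

\begin{proof}
We use induction on $n$, for all $r$ at once. By Fact \ref{shift} we may assume that $F$ is left-compressed.

\smallskip
Case 1. $n=2r-1$.

Let $\sigma$ be the weight of $[2,n]^{(r-1)}$. The edges through $1$ have weight at most $x_1\sigma$. The others have weight at most $\frac{r-1}{r}x_1\sigma$, because within $[2,n]$ each $(r-1)$-set extends to $r-1$ sets of size $r$, and each $r$-set arises $r$ times. By Fact \ref{mac},
$$(r-1)!\,\lambda(F,\vec x)\le x_1y^{r-1}\prod_{k=r+1}^{2r-1}\frac{k}{2r-2}\le(1-c)\,x_1y^{r-1}.$$
In the last step we keep only the factors with $k=2r-1$ and $k=2r-3$; the latter is present because $r\ge4$. This suffices, as $y\ge x_2$.

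\smallskip
Case 2. $n\ge2r$, and either $r\ge5$ or $2348\notin F$.

The link $L(n)$ is intersecting. Indeed, two disjoint members $I,J$ would miss some $j<n$, and then $I\cup\{j\}$ and $J\cup\{n\}$ would be disjoint edges. Put $t=y-x_n$. Then $(r-2)!\,\lambda(L(n),\vec x)\le x_1t^{r-2}$. For $r\ge5$ this holds by induction. For $r=4$ it holds because $2348\notin F$ forces every member of $L(n)$ to contain $1$. Applying induction also to the edges that avoid $n$, we get
$$(r-1)!\,\lambda(F,\vec x)\le x_1\bigl(t^{r-1}-cx_2^{r-1}+(r-1)x_nt^{r-2}\bigr)\le x_1\bigl(y^{r-1}-cx_2^{r-1}\bigr).$$

\smallskip
Case 3. $r=4$ and $2348\in F$.

Here $1567\notin F$, so every edge has at least two vertices in $[4]$. Put $t=x_2+x_3+x_4$ and $z=y-t$. Split $[4]$ into two pairs, of weights $w\ge w'$. The pairs in $[5,n]$ that complete them to edges form two graphs, each of weight at most $z^2/2$. If both graphs are nonempty, then each is covered by an edge of the other, so each is $3$-partite and has weight at most $z^2/3$. In either event the corresponding edges of $F$ have weight at most $(3w+w')z^2/6$.

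For the three splittings, $w$ is at most $x_1x_2$, $x_1x_3$ and $x_1x_3$ respectively, and always $w'\le x_1x_4$. So the three values of $3w+w'$ sum to at most $3x_1(t+x_3)\le\frac92x_1t$. Moreover $[4]^{(3)}$ has weight at most $x_1t^2/2$, and $x_1x_2x_3x_4\le x_1t^3/27$. Since $3tz^2\le t^3+2z^3$, we conclude that
$$6\lambda(F,\vec x)\le x_1\bigl(\tfrac92tz^2+3t^2z+\tfrac29t^3\bigr)\le x_1\bigl(y^3-\tfrac5{18}t^3\bigr).$$
This suffices, as $t\ge x_2$ and $c=\frac1{36}$.
\end{proof}

To deduce (\ref{gap}), let $F$ be intersecting and not a star, with a nonincreasing optimum weighting $\vec x$. Add isolated vertices if $n<2r-1$. Since $r!\lambda_r>1/3$, we may assume that $r!\lambda(F)\ge1/3$. Some edge avoids $1$, and it is a cover of mass at most $rx_2$. Hence $r!\lambda(F)\le r^2x_2$, so $x_1\ge x_2\ge1/(3r^2)$. Proposition \ref{ekr} now gives
$$r!\lambda(F)\le rx_1(1-x_1)^{r-1}-rc\,(3r^2)^{-r}\le r!\lambda_r-rc\,(3r^2)^{-r}.$$
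Thus (\ref{gap}) holds, and Section \ref{turan} proves Conjecture \ref{conj} for every $r\ge4$.

\begin{thebibliography}{99}

\bibitem{BNY} A. Bene Watts, S. Norin and L. Yepremyan, A Tur\'an theorem for extensions via an Erd\H{o}s--Ko--Rado theorem for Lagrangians, {\em Combinatorica} 39 (2019); arXiv:1707.01533.

\bibitem{BIJ} A. Brandt, D. Irwin and T. Jiang, Stability and Tur\'an numbers of a class of hypergraphs via Lagrangians, {\em Combin. Probab. Comput.} 26 (2017), 367--405.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, {\em Quart. J. Math. Oxford (2)} 12 (1961), 313--320.

\bibitem{Frankl} P. Frankl, The shifting technique in extremal set theory, in {\em Surveys in Combinatorics 1987}, London Math. Soc. Lecture Note Ser. 123, 81--110.

\bibitem{FF} P. Frankl and Z. F\"uredi, Non-trivial intersecting families, {\em J. Combin. Theory Ser. A} 41 (1986), 150--153.

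\bibitem{FR} P. Frankl and V. R\"odl, Hypergraphs do not jump, {\em Combinatorica} 4 (1984), 149--159.

\bibitem{HK} D. Hefetz and P. Keevash, A hypergraph Tur\'an theorem via Lagrangians of intersecting families, {\em J. Combin. Theory Ser. A} 120 (2013), 2020--2038.

\bibitem{LPSS} H. Liu, O. Pikhurko, M. Sharifzadeh and K. Staden, Stability from graph symmetrisation arguments with applications to inducibility, arXiv:2012.10731.

\bibitem{LMR} X. Liu, D. Mubayi and C. Reiher, A unified approach to hypergraph stability, arXiv:2104.00167.

\bibitem{NY} S. Norin and L. Yepremyan, Tur\'an number of generalized triangles, arXiv:1501.01913.

\bibitem{NY2} S. Norin and L. Yepremyan, Tur\'an numbers of extensions, arXiv:1510.04689.

\bibitem{WPC} B. Wu, Y. Peng and P. Chen, On a conjecture of Hefetz and Keevash on Lagrangians of intersecting hypergraphs and Tur\'an numbers, arXiv:1701.06126.

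\end{thebibliography}
\end{document}
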